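\documentclass[preprint,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Bit-Reversible Integrators of Every Even Order with One Force Evaluation per Step and Exponentially Long Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the bit-reversible Milne integrator of Hoover and Hoover to every even order $p$, still with one force evaluation per step, and prove stability for nonlinear manybody forces. Each coordinate is split into $p/2$ pieces, all advanced by an integer leapfrog with timestep $h$. For analytic potentials and suitably chosen auxiliary frequencies, the energy error remains $O(h^p)$ for $\exp(ch^{-2/p})$ steps from ordinary starting values. Filtering the starting values once extends this to $\exp(c/h)$ steps, for any distinct frequencies, Milne's included. The estimates allow for rounding and specify a sufficient word length. Earlier guarantees for these multistep methods covered only a fixed power of $1/h$, while high-order compositions reach exponential times at the price of several force evaluations per step.
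\end{abstract}

\maketitle

\section{Introduction}

In 1993 Levesque and Verlet\cite{LV} showed that a molecular dynamics trajectory can be retraced exactly if its coordinates are stored as integers. Write the equations of motion, with unit masses, as $\ddot q=a(q)=-\nabla U(q)$, $q\in\mathbb R^d$. Let $h$ be the timestep and let $\Delta f(n)=f(n+1)-2f(n)+f(n-1)$. Their algorithm is the leapfrog, $\Delta q=h^2a$, with its right side rounded. In 2017 Hoover and Hoover\cite{HH} applied the same device to a fourth-order formula of Milne's,\cite{Milne}
$$
\Delta(\Delta+3)\,q=h^2\,[\,3+(5/4)\Delta\,]\,a\ ,
$$
and established its stability for the harmonic oscillator. Nonlinear stability is a separate question. Milne's formula also has ``parasitic'' solutions with a period of three steps, and a quadratic force couples these resonantly to themselves.

There are two established routes to higher order. Rein and Tamayo's JANUS\cite{RT} composes integer leapfrog steps and is bit-reversible at orders up to ten. Before rounding it is symplectic, so its energy error stays small for $\exp(c/h)$ steps.\cite{BG} Its sixth-order version takes nine force evaluations per step. Symmetric multistep formulas, like those of Quinlan and Tremaine,\cite{QT} take only one. The best nonlinear guarantee that we know for them is due to Hairer and Lubich.\cite{HL} With starting errors $O(h^{p+1})$ and simple parasitic roots, a method of order $p$ has energy error $O(h^p)$ for times $O(h^{-p-2})$. This becomes $O(h^{-2p-3})$ if no parasitic root is a product of two others. Cohen, Gauckler, Hairer, and Lubich\cite{CGHL} reached arbitrary fixed powers of $1/h$ for a related problem, leapfrog-like integration of systems containing fast oscillators.

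Here we obtain bit-reversibility, arbitrary order, one force evaluation, and exponentially long stability together. Fix $m\ge1$ and $p=2m+2$. Split the coordinate into a slow piece $x_0$ and $m$ fast pieces, all driven by the same acceleration:
\begin{equation}
(\Delta+w_l)\,x_l=b_l\,h^2a(q)\ ,\qquad q=x_0+x_1+\dots+x_m\ .
\label{alg}
\end{equation}
Throughout, $l$ runs from 0 to $m$ and $j$ from 1 to $m$. We take $w_0=0$, $b_0=1$, and $w_j=2-2\cos\theta_j$, with distinct frequencies $0<\theta_j<\pi$.

The weights $b_j$ fix the order. Put $D=h\,d/dt$, so that $\Delta=2\cosh D-2$, and expand
$$
\Delta/D^2=1+\sum_{r\ge0}(-1)^rg_r\Delta^{r+1}=1+\Delta/12-\Delta^2/240+\dots\ .
$$
The Vandermonde system
\begin{equation}
\sum_j b_j\,w_j^{-r-1}=g_r\ ,\qquad 0\le r<m\ ,
\label{weights}
\end{equation}
has a unique solution. A piece whose weight vanishes is omitted. The system is equivalent to
\begin{equation}
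G\equiv1+\sum_j\frac{b_j\Delta}{\Delta+w_j}=\frac{\Delta}{D^2}+O(D^p)\ .
\label{G}
\end{equation}
Eliminating the pieces gives $\Delta q=h^2Ga$, an explicit symmetric $p$-step formula of order $p$ once denominators are cleared. Conversely, partial fractions put any such formula with simple parasitic roots on the unit circle into the form (\ref{alg}). Milne's has $m=1$, $\theta_1=2\pi/3$, $w_1=3$, and $b_1=1/4$.

We propose two changes to the usual practice. The first is to use the nonresonant frequencies
\begin{equation}
\theta_j=\pi\,2^{-j/(m+1)}\ .
\label{freq}
\end{equation}
The resulting irrational coefficients do no harm to bit-reversibility. The second is to filter the starting values. Either change alone takes the stability time beyond every power of $1/h$.

\section{Applications}

Hoover and Hoover\cite{HH} use bit-reversible trajectories as references for Lyapunov analyses forward and backward in time, since no trajectory need then be stored. Exact reversibility does not ensure that the reference stays near its energy surface, because growing parasitic oscillations would be retraced just as faithfully. The theorem of the next section supplies that assurance. It covers chaotic motion and applies, for example, to clusters with untruncated Lennard-Jones forces.

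At fourth order the choice (\ref{freq}) gives $\theta_1=\pi/\sqrt2$, $w_1\simeq3.2114$, and $b_1=w_1/12$. The error constant in (\ref{G}) has magnitude
$$
\frac1{12w_1}-\frac1{240}\simeq0.0218\ ,
$$
slightly below Milne's $17/720\simeq0.0236$. So the better stability guarantee costs no accuracy. Each further piece raises the order by two and adds two integers per coordinate, with no further force evaluation.

The results are asymptotic in $h$. Their constants depend on the order, the potential, and the number of particles. They do not cover nonanalytic cutoffs, and they do not rank methods by accuracy at a given finite cost. We also leave open whether Milne's resonant formula actually fails after polynomial times when its starting values are unfiltered. No simulations are reported here.

\section{Numerical Implementation of the Split Algorithms}

Choose a grid spacing $\epsilon$ and store integers $J_l=x_l/\epsilon$. The step is
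$$
J_l(n+1)=2J_l(n)-J_l(n-1)+\big[\,b_lh^2a(q(n))/\epsilon-w_lJ_l(n)\,\big]\ ,\qquad q=\epsilon\sum_lJ_l\ .
$$
The bracket denotes a deterministic integer approximation, accurate to a bounded number of units and computed from level $n$ alone. The relation is symmetric in $J_l(n+1)$ and $J_l(n-1)$. Exchanging the two stored levels therefore reverses the trajectory exactly, whatever the rounding rule. Here is an illustrative fourth-order loop:

\begin{verbatim}
      IMPLICIT DOUBLE PRECISION (A-H,O-Z)
      INTEGER*16 JM,J0,JP          ! Slow piece at three times
      INTEGER*16 KM,K0,KP          ! Fast piece at three times
      W = 2.D0 - 2.D0*DCOS(PI/DSQRT(2.D0))
      B = W/12.D0
      DO IT = 1,ITMAX
      A  = H*H*ACCEL(EPS*(J0+K0))/EPS     ! The only force call
      JP = 2*J0 - JM + NINT(A,16)
      KP = 2*K0 - KM + NINT(B*A - W*K0,16)
      JM = J0
      J0 = JP
      KM = K0
      K0 = KP
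      END DO
C     TO REVERSE, EXCHANGE JM WITH J0 AND KM WITH K0
\end{verbatim}

The velocity $v(n)$ is the centered difference of order $p$ formed from $q(n\pm1),\dots,q(n\pm p/2)$. The computed energy is $e(n)=|v(n)|^2/2+U(q(n))$.

It remains to supply starting values. Let $Q(t)$ be the exact trajectory, with energy $E$, and define
\begin{equation}
\hat x_j(n)=b_jh^2\sum_{r=0}^m w_j^{-r-1}(-\Delta)^r\ddot Q(nh)\ ,\qquad
\hat x_0(n)=Q(nh)-\sum_j\hat x_j(n)\ .
\label{hat}
\end{equation}
An {\it ordinary start} is any set of values $x_l(0),x_l(-1)$ within $O(h^{p+1})$ of these. It can be computed from $p$ positions supplied by a Runge-Kutta method of order $p$.

For the {\it filtered start}, define
$$
P=1-(1+\Delta/4)^\ell\prod_j(1+\Delta/w_j)^2\ ,\qquad B_N=1-P^N\ .
$$
Choose the integer $\ell\ge0$ so that $(1-w/4)^\ell\prod_j(1-w/w_j)^2\le1$ for $0\le w\le4$. Any large $\ell$ will do, and $\ell=0$ suffices both for (\ref{freq}) and for Milne's formula. A {\it sweep} holds $x_0(0)$ and $x_0(-1)$ fixed, runs (\ref{alg}) for $N(\ell+2m)+1$ steps in each direction, and replaces $x_j(0),x_j(-1)$ by the corresponding values of $B_Nx_j$.

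Begin with an ordinary start and make $N=\lfloor\kappa/h\rfloor$ sweeps, where $\kappa>0$ is a sufficiently small constant. Use enough guard digits that the arithmetic error of the result is $O(\epsilon)$. This costs $O(h^{-2})$ force evaluations, once.

\medskip\noindent{\bf Theorem.} {\it
Suppose that $U$ extends to a bounded holomorphic function on the complex $\rho$-neighborhood of $\Omega=\{q\in\mathbb R^d:U(q)\le E+1\}$, for some $\rho>0$. Let the computed pieces satisfy (\ref{alg}), with weights (\ref{weights}), up to errors $O(\epsilon)$ at each step. There are positive constants $c,C,h_0$, independent of $h$, $\epsilon$, and the run length $L\ge1$, such that for $0<h<h_0$
$$
|e(n)-E|\le Ch^p\qquad(0\le n\le L)
$$
in each of the following cases.

(a) The frequencies are (\ref{freq}), the start is ordinary, $L\le\exp(ch^{-2/p})$, and $L\epsilon\le h^{p+1}$.

(b) The frequencies are any distinct numbers in $(0,\pi)$, the start is filtered, $L\le\exp(c/h)$, and $L^2\epsilon\le h^{p+1}$.

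In both cases the parasitic amplitude, $h|\zeta|$ in the notation below, remains $O(h^{p+1})$ throughout the run. On any fixed time interval within the run, $q(n)-Q(nh)=O(h^p)$.}
\medskip

The required number of fractional bits is thus $(p+1)\log_2(1/h)$ plus $\log_2L$ in case (a), or plus $2\log_2L$ in case (b). No statistical assumption about rounding is made.

Case (b) also covers Hoover and Hoover's own integer recurrence when it is given the filtered start. Setting $x_1=[(5/4)h^2a-\Delta q]/3$ and $x_0=q-x_1$ turns its output into a solution of (\ref{alg}) with errors $O(\epsilon)$.

\section{Postscript on the Stability of the Split Algorithms}

Equation (\ref{alg}) is a leapfrog for particles with masses $1/b_l$. The usual shadow-Hamiltonian theorem does not apply to it, because the fast pieces turn through a finite angle at every step. We instead construct two formal invariants, bound their coefficients, and truncate them. Below, $C$ and $c$ denote large and small positive constants, independent of $h,\epsilon,L$ and of the indices $n,N,K,s,r$. Rounding is ignored until the last subsection.

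\subsection{Short orbits}

Describe the state by $S=(X,V,y)$, where
$$
X=x_0(0)\ ,\qquad V=[x_0(0)-x_0(-1)]/h\ ,\qquad y=\{x_j(0)/h,\ x_j(-1)/h\}\ .
$$
Without forces, a real $y$ gives $x_j(n)/h={\rm Re}(z_je^{in\theta_j})$. Use the norm $|y|^2=\sum_j|z_j|^2$, extended as a Hermitian norm to complex $y$. The free step $y\mapsto Ry$ is then an isometry.

A step of (\ref{alg}) and its inverse are holomorphic in $(S,h)$, including at $h=0$. They differ from $(X,V,R^{\pm1}y)$ by $O(h)$, and the same is true of their derivatives in $S$.

Put $V_*=1+[2(E+1-\inf_\Omega U)]^{1/2}$. For $i=0,1,2,3$, let ${\cal B}_i$ be the set of complex $(X,V)$ with ${\rm dist}(X,\Omega)\le i\rho/4$ and $|V|\le V_*+i$. Adding up the $O(h)$ changes proves the following.

\medskip\noindent{\bf Short-orbit bound.} {\it If $(X,V)\in{\cal B}_2$, $|y|\le2$, $M\ge1$, and $h$ is complex with $|h|\le c/M$, then for $|n|\le M$ the orbit stays in ${\cal B}_3\times\{|y|\le3\}$. The functions $x_0(n)-X$, $x_j(n)$, and $U(q(n))$ are holomorphic and bounded by $C$, and $|q(n+1)-q(n)|\le C|h|$.}
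\medskip

In particular the velocity and energy are bounded holomorphic functions of $(S,h)$. We write the latter as $e(S;h)$.

The sequences (\ref{hat}) satisfy (\ref{alg}) with defects $O(h^{p+2})$. For $\hat x_j$ this follows by summing a geometric series, and for $\hat x_0$ it follows from (\ref{weights}). In terms of $S$ the defect is $O(h^{p+1})$, and the step has Lipschitz constant $1+Ch$. An orbit with an ordinary start therefore stays within $O(h^p)$ of (\ref{hat}), in the variables $S$, over any fixed time. Its initial energy is $E+O(h^p)$.

\subsection{Expansion in the timestep}

A {\it quasipolynomial} is a finite sum
$$
f(n)=\sum_{k\in\mathbb Z^m}A_k(n)\,e^{ink\cdot\theta}
$$
with polynomial amplitudes $A_k$. Its degree is the largest degree of an amplitude. We write $|k|=\sum_j|k_j|$.

Expand the orbit in powers of $h$. Through first order, $x_0=X+nhV$ and the $x_j$ oscillate freely. At order $s\ge2$ we must invert $\Delta+w_l$ on the coefficient of $h^{s-2}$ in $b_la(q)$. A quasipolynomial right side has a particular solution with the same harmonics and a degree at most two higher. The homogeneous solutions have $|k|\le1$ and degree at most one.

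For $j\ge1$ the operator $\Delta+w_j$ is invertible on polynomials. Order by order, this determines a unique formal series
$$
Y(X,V;h)=\sum_{s\ge1}h^sY_s(X,V)
$$
such that the orbit with $y=Y$ is polynomial in $n$ at every order. Call such an orbit {\it slow}. A shifted slow orbit is again slow. By the same uniqueness, a step carries the formal surface $y=Y$ into itself.

Put $y=Y+\zeta$. Let subscripts $(s,r)$ denote the part of the coefficient of $h^s$ that is homogeneous of degree $r$ in $\zeta$. Degrees add in products, and the bounds on $|k|$ do too. Induction on $s$ therefore gives
\begin{equation}
\begin{gathered}
(x_l)_{s,r}\ \text{and}\ U(q)_{s,r}\ \text{vanish unless}\ r\le s\,,\\
\text{and are quasipolynomials of degree}\le s\ \text{with}\ |k|\le r\,.
\end{gathered}
\label{structure}
\end{equation}

\subsection{Convergence of the sweeps}

A {\it filter} is a finite sum $\sum_\nu\phi_\nu f(n+\nu)$. Its symbol is $\sum_\nu\phi_\nu e^{i\nu\xi}$, its norm is $\sum_\nu|\phi_\nu|$, and its reach is the largest $|\nu|$ that occurs.

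The filter $B_N$ annihilates the free oscillations. It reproduces polynomials of degree below $2N$, since $\Delta$ divides $P$. Its symbol lies in $[0,1]$ and its reach is $O(N)$. By Parseval's identity and the Schwarz inequality its norm is at most $C\sqrt N$.

A sweep is a map $y\mapsto\Gamma_N(y)$. Let $N\ge2$, $|h|\le c/N$, $(X,V)\in{\cal B}_2$, and $|y|\le2$. For $n>0$, the quantity $x_j(n)/h$ is a free oscillation plus
$$
\frac{hb_j}{\sin\theta_j}\sum_{\nu=0}^{n-1}a(q(\nu))\,\sin[(n-\nu)\theta_j]\ ,
$$
and there is a similar formula for negative $n$. The sines have bounded partial sums, and $a(q(\nu))$ has total variation $O(Nh)$. Summation by parts shows that the displayed term is $O(h)$. Hence $|\Gamma_N|\le C\sqrt N|h|\le1/4$.

By Cauchy's estimate, $\Gamma_N$ contracts the ball $|y|\le1$ by a factor $1/4$. Its fixed point $Y^{[N]}(X,V;h)$ is holomorphic and bounded by $1/4$.

By (\ref{structure}) the formal series $Y$ solves the fixed-point equation through order $h^N$. Because $\Gamma_N$ contains a factor $h$, that equation determines the Taylor coefficients recursively. So $Y^{[N]}$ and $Y$ agree through order $h^N$. Cauchy's estimate with $N=s+1$ now gives $|Y_s|\le(Cs)^s$.

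Decrease $c$ so that $CN|h|\le1/2$. The term of order $s$, for $p\le s\le N$, is then at most $(Cs|h|)^p2^{p-s}$. The Taylor remainder beyond order $N$ is at most $(CN|h|)^p2^{p-N}$. Thus, uniformly in $N\ge p$,
\begin{equation}
Y^{[N]}=\sum_{s=1}^{p-1}h^sY_s+O(h^p)\ .
\label{Yuniform}
\end{equation}

For an ordinary start, $\Gamma_p(y)-y=O(h^p)$. This holds because the orbit is that close to (\ref{hat}) and $P^p\hat x_j=O(h^{2p})$. Contraction gives $y-Y^{[p]}=O(h^p)$. Together with (\ref{Yuniform}) this yields
\begin{equation}
|y-Y^{[N]}|\le Ch^p\quad\text{(ordinary start)}\ ,\qquad
|y-Y^{[N]}|\le2\cdot4^{-N}\quad\text{(filtered start)}\ .
\label{starts}
\end{equation}
By (\ref{Yuniform}), filtering changes $y$ by only $O(h^p)$, so a filtered start is also an ordinary one.

\subsection{Two formal invariants}

Consider case (a) first, and put $\alpha=2^{1/(m+1)}$. For $k\ne0$ and integer $k_0$,
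$$
(2/\pi)(k\cdot\theta-2\pi k_0)=\sum_jk_j\alpha^{m+1-j}-4k_0
$$
is a nonzero algebraic integer in a field of degree $m+1$. The product of its $m+1$ conjugates has modulus at least one. When $k_0$ is the integer nearest $k\cdot\theta/2\pi$, each conjugate is $O(|k|)$. It follows that the frequencies $k\cdot\theta$ with $|k|\le r$ are separated, modulo $2\pi$, by at least
\begin{equation}
\gamma=c\,(r+1)^{-m}\ .
\label{sep}
\end{equation}
In particular the amplitudes of a quasipolynomial are unique.

Define three operations. The mean $\langle f\rangle$ is the polynomial $A_0$. The operator $D$ differentiates each amplitude with respect to $n$. The operator $\partial$ multiplies $A_k$ by $2i\sum_jk_jb_j/\sin\theta_j$.

All three commute with shifts of $n$. They are linear and act coefficient by coefficient, so they also commute with substituting $h$-dependent initial data and re-expanding. Both $D$ and $\partial$ obey the product rule, and hence the chain rule for formal series. Finally, $\langle\partial f\rangle=0$ and $\langle Df\rangle=D\langle f\rangle$.

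With $u_l(n)=x_l(n)-x_l(n-1)$, and with bilinear dot products, set
\begin{align*}
I(n)&=h^{-2}\sum_lb_l^{-1}\langle x_l(n)\cdot\partial x_l(n-1)\rangle\ ,\\
T(n)&=h^{-2}\sum_lb_l^{-1}\Big\{\int_n^{n+1}\langle Dx_l\cdot u_l\rangle(\nu)\,d\nu
-\tfrac12\langle u_l\cdot u_l\rangle(n+1)+\tfrac12w_l\langle x_l\cdot x_l\rangle(n)\Big\}\ ,\\
H(n)&=T(n)+\langle U(q)\rangle(n)\ .
\end{align*}
The product rule alone gives
\begin{align}
I(n+1)-I(n)&=h^{-2}\sum_lb_l^{-1}\langle\partial x_l\cdot(\Delta+w_l)x_l\rangle\ ,\label{dI}\\
DT&=h^{-2}\sum_lb_l^{-1}\langle Dx_l\cdot(\Delta+w_l)x_l\rangle\ .\label{dT}
\end{align}
By (\ref{alg}) the right sides equal $-\langle\partial U(q)\rangle=0$ and $-D\langle U(q)\rangle$. So $I$ and $H$ are independent of $n$. Regarded as formal series in the initial data $(X,V,\zeta)$, they are unchanged by a step.

The constant term $X$ of $x_0$ drops out of $I$ and $T$, so no negative powers of $h$ occur. Every term of $I$ pairs two nonzero harmonics and so has $r\ge2$. For a free oscillation,
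$$
\langle x_j(n)\cdot\partial x_j(n-1)\rangle=h^2b_j|z_j|^2\ .
$$
Hence the order-zero term of $I$ is $|\zeta|^2$ for real $\zeta$.

In case (b) resonances are allowed, and we use only the parts $x^{(0)}$ and $x^{(1)}$ of the orbit that have degree 0 and 1 in $\zeta$. Their frequencies $0,\pm\theta_j$ are distinct, so their amplitudes are unique and (\ref{sep}) holds for $r\le1$. Form $H$ from $x^{(0)}$ and $I$ from $x^{(1)}$. Then $H$ is constant in $n$, as before.

The part $x^{(1)}$ obeys the linearized equations, so the right side of (\ref{dI}) becomes
$$
-\langle\partial q^{(1)}\cdot U''(q^{(0)})\,q^{(1)}\rangle\ .
$$
This vanishes: the matrix $U''(q^{(0)})$ is symmetric and nonoscillating, so the terms $k$ and $-k$ cancel. A step also adds terms linear in $\zeta$ to $X$ and $V$. These alter the linear part of the orbit only by polynomials, which do not contribute to $I$. Thus in case (b) a step changes $I$ only by terms with $r\ge3$, and $H$ only by terms with $r\ge1$.

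\subsection{The second invariant is the energy}

A slow orbit is a formal series in $h$ and $t=nh$, on which $D=h\,d/dt$. It satisfies
$$
x_0=G^{-1}q\ ,\qquad x_j=b_j(\Delta+w_j)^{-1}\Delta x_0\ .
$$
Use these formulas to define the pieces for an {\it arbitrary} polynomial $q(t)$. Then $T$ is a series in $h$ whose coefficients are constant-coefficient quadratic forms in finitely many derivatives of $q$. Equations (\ref{dT}) and (\ref{G}) give
$$
dT/dt=h^{-2}\,\dot q\cdot\Delta G^{-1}q=\dot q\cdot\ddot q+O(h^p)\ .
$$
So every coefficient of $T-\dot q\cdot\dot q/2$ below order $h^p$ is constant along every polynomial $q(t)$. Each such coefficient is zero, because a polynomial can have any finite set of prescribed derivatives at $t=0$ while the same derivatives vanish at $t=1$.

On a slow orbit the centered velocity is $\dot q+O(h^p)$. Therefore, as formal series,
\begin{equation}
H|_{\zeta=0}=e(X,V,Y;h)+O(h^p)\ .
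\label{Henergy}
\end{equation}

\subsection{The size of the coefficients}

We recover the amplitudes in (\ref{structure}) from a short piece of orbit. Fix $s\ge1$ and $r\le s$, with $r\le1$ in case (b). Put $M_0=\lceil9/\gamma\rceil$. The Fej\'er filter, with symbol
$$
F(\xi)=\left[\frac{\sin(M_0\xi/2)}{M_0\sin(\xi/2)}\right]^2\ ,
$$
has norm one and reach below $M_0$. It satisfies $F(0)=1$ and $F(\xi)\le(\pi/M_0\xi)^2$ for $|\xi|\le\pi$.

By (\ref{sep}), the symmetric matrix $F(k\cdot\theta-k'\cdot\theta)$, with $|k|,|k'|\le r$, has off-diagonal row sums at most $2\sum_{\nu\ge1}(\pi/9\nu)^2<1/2$. Its inverse has absolute column sums at most 2. So for each $k$, some combination $\phi$ of the symbols $F(\xi-k'\cdot\theta)$ has norm at most 2, equals 1 at $k\cdot\theta$, and vanishes at the other frequencies. Now form
$$
\Psi=\sum_{\nu=s+1}^{2s+1}\binom{2s+1}{\nu}\phi^\nu(1-\phi)^{2s+1-\nu}\ .
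$$
This filter has norm at most $5^{2s+1}$ and reach at most $(2s+1)M_0$. It is divisible by $\phi^{s+1}$, and $1-\Psi$ is divisible by $(1-\phi)^{s+1}$.

A filter whose symbol vanishes at $\xi$ lowers the degree of $A(n)e^{in\xi}$. Hence $\Psi$ extracts exactly the $k$th term from any quasipolynomial $f$ of degree at most $s$ with harmonics of order at most $r$. The values $A_k(0),\dots,A_k(s)$ are therefore bounded by $C^s\max_{|n|\le M}|f(n)|$, where
$$
M=s+(2s+1)M_0\le Cs(r+1)^m\ .
$$
Newton's interpolation formula extends this bound, with a larger $C$, to $A_k$ and its derivative on $[-1,1]$.

Take $f=(x_l)_{s,r}$ or $U(q)_{s,r}$. This is a Taylor coefficient of the actual orbit starting from $y=Y^{[s+1]}+\zeta$. The short-orbit bound applies for $|h|\le c/M$ and $|\zeta|\le1$. Cauchy's estimate gives $|f(n)|\le(CM)^s|\zeta|^r$ for $|n|\le M$. The amplitudes and their derivatives are thus at most $[Cs(r+1)^m]^s|\zeta|^r$.

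Apart from $\langle U\rangle$, the coefficients $I_{s,r}$ and $H_{s,r}$ are sums of products of two such amplitudes, with orders in $h$ adding to $s+2$. They vanish for $r>s+2$. The number of products, the multipliers in $\partial$, and the two extra powers of $(s+2)(r+1)^m$ are consequently all polynomial in $s$. Absorbing these factors into $C^{s+1}$ gives, on ${\cal B}_2$,
\begin{equation}
|I_{s,r}|+|H_{s,r}|\le C\,[\,C(s+1)(r+1)^m\,]^s\,|\zeta|^r\ .
\label{gevrey}
\end{equation}

\subsection{Truncation}

Choose integers $N\ge p$ and $K\ge2$, with $K=2$ in case (b). From now on, $\zeta$ means the actual difference $y-Y^{[N]}(X,V;h)$. Let $I^*$ and $H^*$ be the sums of the terms with $s\le N$ and $r\le K$.

Put $\mu=c/(NK^m)$, with $c$ so small that $\mu$ times the bracket in (\ref{gevrey}) is at most $1/4$ for all retained terms. For $|h|\le\mu$, $(X,V)\in{\cal B}_2$, and $|\zeta|\le2$, both sums are bounded by $C\sum_s4^{-s}2^{s+3}\le C$.

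For real states with $|\zeta|\le1$ we also have
\begin{equation}
\big|I^*-|\zeta|^2\big|\le Ch|\zeta|^2\ ,\qquad |H^*-e|\le C(h^p+|\zeta|)\ .
\label{compare}
\end{equation}
For the first inequality, keep one factor $Ch(s+1)(s+3)^m$ in each term with $s\ge1$ and bound the remaining factors by $1/4$. For the second, the terms with $r\ge1$ sum to $O(|\zeta|)$. Those with $r=0$ and $s\ge p$ sum to $O(h^p)$, by keeping $p$ factors. The remaining terms match $e$ by (\ref{Yuniform}) and (\ref{Henergy}).

Now let ${\cal F}$ be the change of $I^*$ in one step. Take $(X,V)\in{\cal B}_1$, $|\zeta|\le1$, and complex $|h|\le\mu$. The new state, marked by primes, has $(X',V')\in{\cal B}_2$ and $|\zeta'|\le2$. So ${\cal F}$ is holomorphic and bounded, and $|{\cal F}_{s,r}|\le C\mu^{-s}|\zeta|^r$.

Through order $h^N$, the function $Y^{[N]}$ equals $Y$ and the step carries $\zeta=0$ into itself. Terms with $s>N$ or $r>K$ therefore produce only terms of the same kind when the step is substituted into them. Formal invariance then forces ${\cal F}_{s,r}=0$ whenever $s\le N$ and $r\le K$.

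Summing the other terms, for $0<h\le\mu/3$ and $|\zeta|\le1/2$, bounds ${\cal F}$. The same argument applies to $H^*$ and to $\zeta'$ itself. The results are
\begin{equation}
\begin{aligned}
|I^{*\prime}-I^*|&\le C(e^{-N}+|\zeta|^{K+1})\ ,\\
|H^{*\prime}-H^*|&\le C(e^{-N}+|\zeta|^{K+1})\quad\text{in case (a)}\ ,\\
|H^{*\prime}-H^*|&\le C(e^{-N}+|\zeta|)\qquad\ \ \text{in case (b)}\ ,\\
|\zeta'|&\le C(e^{-N}+|\zeta|)\ .
\end{aligned}
\label{increments}
\end{equation}

\subsection{Long runs with rounding}

Rounding perturbs $S$ by $O(\epsilon/h)$ per step. By Cauchy's estimate on ${\cal B}_1$, the functions $Y^{[N]}$ and $H^*$ have bounded gradients, while $I^*$ has gradient $O(|\zeta|)$. Choose the parameters as follows:
\begin{align*}
\text{(a)}\quad&N=K=\lfloor c_1h^{-1/(m+1)}\rfloor\ ,&&\delta=C_1h^p\ ;\\
\text{(b)}\quad&N=\lfloor\kappa/h\rfloor\ ,\ K=2\ ,&&\delta=e^{-N/3}+C_1L\epsilon/h\ .
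\end{align*}
For small $c_1$ and $\kappa$ we have $h\le\mu/3$. Since $1/(m+1)=2/p$, a small enough $c$ in the theorem ensures $L\le e^{N/4}$ in both cases.

For large $C_1$, the bounds (\ref{starts}) give $|\zeta|\le\delta$ initially, rounding included. The hypotheses on $\epsilon$ give $\delta=O(h^p)$ and $L\epsilon/h\le\delta/C_1$. In case (b) they also give
$$
L\delta\le e^{-N/12}+C_1h^p=O(h^p)\ .
$$
Consequently, in both cases,
\begin{equation}
L\,[\,e^{-N}+(2\delta)^{K+1}\,]=o(\delta^2)\qquad(h\to0)\ .
\label{small}
\end{equation}
In case (a) this holds because $(2\delta)^{K+1}\le e^{-N}$ and $e^{-3N/4}=o(h^{2p})$. In case (b) it follows from $e^{-3N/4}=o(e^{-2N/3})$ and $L\delta\to0$.

Suppose that $(X,V)\in{\cal B}_0$ and $|\zeta|\le2\delta$ through step $n<L$, as is true initially. By (\ref{increments}), the next state has $|\zeta|=O(\delta)$ both before and after rounding. The total change of $I^*$ through step $n+1$ is therefore at most
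$$
CL\,[\,e^{-N}+(2\delta)^{K+1}+\delta\epsilon/h\,]\le o(\delta^2)+(C/C_1)\,\delta^2\ .
$$
Take $C_1$ large and then $h$ small. The first inequality in (\ref{compare}) gives $|\zeta|\le2\delta$ at step $n+1$.

The total change of $H^*$ is $O(h^p)$. This follows from (\ref{increments}), (\ref{small}), $L\epsilon/h\le h^p$, and, in case (b), $L\delta=O(h^p)$. The second inequality in (\ref{compare}) then gives $e=E+O(h^p)$ at step $n+1$.

At that step $y=O(h)$ by (\ref{Yuniform}), so $X=q+O(h^2)$ and $V=v+O(h)$. The energy bound now puts $X$ in $\Omega$ and gives $|V|\le V_*$. This closes the induction.

Finally, a velocity formed from rounded positions differs from the one used in $e(S;h)$ by $O(\epsilon/h)=O(h^p)$. Over a fixed time, rounding adds only $O(L\epsilon/h)=O(h^p)$ to the trajectory error found in the first subsection. The theorem is proved.

\section{Acknowledgement}

Several ideas used here come from earlier work. The splitting (\ref{alg}) is a discrete form of the oscillator decomposition of Pais and Uhlenbeck.\cite{PU} The formal invariants follow the modulated Fourier expansions of Hairer and Lubich.\cite{HL} Hairer\cite{H99} developed backward error analysis for multistep methods. Benettin, Galgani, and Giorgilli\cite{BGG} proved exponentially long freezing of fast oscillations in continuous time. Bounding Taylor coefficients through short orbits with a complex parameter is the method of Gelfreich and Vieiro\cite{GV} for near-identity maps. The sweeps are related to digital-filter initialization\cite{LH} and to the constrained runs of Gear, Kaper, Kevrekidis, and Zagaris.\cite{GKKZ}

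\end{document}
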